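\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\lm}{\operatorname{lim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zero}{\overline{0}}

\begin{document}
\title[Transfer of local properties]{Function spaces and hyperspaces: a short
proof of the transfer of local properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convergence $\tau$ on the hyperspace $C(X,\$)$ of open subsets of $X$ induces
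a convergence $\tau^{\Uparrow}$ on $C(X,\R)$. By a theorem of Dolecki and
Mynard, $\tau$ at $X$ and $\tau^{\Uparrow}$ at the zero function are based in
the same classes of filters, under suitable separation and stability
hypotheses. We derive this theorem from one criterion of convergence. The
natural convergence needs no separate treatment, because its hyperspace is
functionally separated for every completely regular $X$. This removes the
hypotheses of normality and of $\$$-compatibility.

A direct argument of a few lines shows that the character and the tightness of
the natural convergence are both the Lindel\"of number of $X$. An example shows
that the hypothesis of closure under countable suprema has to be understood as
it is used in the original proof, that is, without restriction to increasing
sequences.
\end{abstract}

\maketitle

\section{Introduction}

Local properties of a space of real-valued continuous functions tend to reflect
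covering properties of the underlying space $X$. Many theorems of this kind for
the \emph{pointwise} and the \emph{compact-open} topologies are collected in
the books of Arhangel'skii \cite{Arh} and of McCoy and Ntantu \cite{McCoy}. For
the \emph{natural} (or \emph{continuous}) \emph{convergence} $[X,\R]$, Feldman
\cite{Feldman} proved that first countability amounts to the Lindel\"of
property of $X$.

Jordan \cite{Jordan} found a common explanation in the pointwise case. The
neighborhood filter of the zero function and a certain filter on the set
$C(X,\$)$ of open subsets of $X$ can be built from each other by taking images
under relations and suprema with countably based filters. Hence they share every
property that these operations preserve. Dolecki \cite{Dol} carried the method
over to topologies defined by compact families, and Aurichi and Mezabarba
\cite{AM} later gave a version for bornologies with a compact base.

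Dolecki and Mynard \cite{DM} extended the method to convergences, where there is
no neighborhood filter to work with. Their main result, the \emph{transfer
theorem} \cite[Corollaries 8.9 and 8.10]{DM} (\footnote{Statements of \cite{DM}
are numbered as in the arXiv version of February 2010.}), compares a convergence
$\tau$ on $C(X,\$)$ with the \emph{preimage-wise} convergence $\tau^{\Uparrow}$
on $C(X,\R)$. They pass from $\tau^{\Uparrow}$ back to $\tau$ by three different
arguments \cite[Corollary 8.8]{DM}. The first applies to \emph{functionally
separated} convergences, which they show to include the natural one when $X$ is
normal. The second goes through ultrafilters and the pretopological
modification. The third, for the natural convergence, uses reduced ideals and a
further condition on the class of filters, called $\$$-\emph{compatibility}. The
second and third arguments are combined to compute the tightness of $[X,\R]$.

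In this paper we prove the transfer theorem (Theorem \ref{thm:transfer} and
Corollary \ref{cor:main}) with a single argument in each direction. Two
observations make this possible. First, the natural hyperspace convergence is
functionally separated for \emph{every} completely regular space (Proposition
\ref{prop:sep}). Normality, reduced ideals, $\$$-compatibility and the
ultrafilter argument then all become unnecessary. Second, both implications
follow from one criterion for convergence to zero (Lemma \ref{lem:crit}), with
no need to reconstruct a filter exactly from its counterpart. The proof uses no
result of \cite{DM}. It does retain Jordan's use of relations, as well as the
erected filters and the notion of functional separation of \cite{DM}; the
criterion itself condenses \cite[Lemma 6.1 and Theorem 6.3]{DM}.

One hypothesis calls for comment. The definition of a \emph{countably upper
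closed} class in \cite{DM} mentions only suprema of increasing sequences, but it
is applied in \cite[Proposition 8.3]{DM} to sequences that need not increase. We
assume what is used there, namely closure under countable suprema. This is
unavoidable: the Appendix shows that the theorem is false under the literal
definition. The applications made in \cite{DM} are not affected.

The proof of the transfer theorem occupies Sections \ref{sec:pre} and
\ref{sec:transfer}. Section \ref{sec:char} gives a direct proof that
$\chi([X,\R])=t([X,\R])=L(X)$, and Section \ref{sec:fan} recovers the transfer
of the other local properties.

\section{Preimage-wise convergences}\label{sec:pre}

Filters are ordered by inclusion, and a filter base is identified with the
filter it generates. A \emph{convergence} assigns a set $\lm\cF$ to each filter
$\cF$, so that $\lm\cF\subseteq\lm\cG$ whenever $\cF\leq\cG$, and so that each
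point is a limit of its principal ultrafilter. It is a \emph{pretopology} if for
each point there is a coarsest filter converging to it.

For $A\subseteq X$, let $\cO(A)$ be the family of open sets that include $A$.
For $\cA\subseteq C(X,\$)$, let $\cO(\cA):=\bigcup_{A\in\cA}\cO(A)$, and call
$\cA$ \emph{openly isotone} if $\cA=\cO(\cA)$. For a filter $\gamma$ on
$C(X,\$)$, put $\cO^{\natural}(\gamma):=\{\cO(\cA):\cA\in\gamma\}$. For
$W\subseteq\R$, put
\begin{gather*}
[A,W]:=\{f\in C(X,\R):f(A)\subseteq W\},\\
[\cA,W]:=\bigcup_{A\in\cA}[A,W],\qquad
[\gamma,W]:=\{[\cA,W]:\cA\in\gamma\}.
\end{gather*}
If $0\in W$, then every member of $[\gamma,W]$ contains the zero function
$\zero$, so any family of such filters has a supremum. We write
$W_n:=(-\frac1n,\frac1n)$ for $n\geq1$.

Let $f^-(U)$ denote the preimage of $U$ under $f$. For a filter $\cF$ on
$C(X,\R)$ and an open set $U\subseteq\R$, let $\cF^-(U)$ be the filter based in
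the sets $F^-(U):=\{f^-(U):f\in F\}$ with $F\in\cF$. Given a convergence $\tau$
on $C(X,\$)$, the convergence $\tau^{\Uparrow}$ is defined by
\[
f\in\lm_{\tau^{\Uparrow}}\cF\iff
f^-(U)\in\lm_\tau\cF^-(U)\text{ for every open }U\subseteq\R .
\]

We shall need only two properties of $\tau$: for every filter $\gamma$,
\begin{equation}\label{eq:H}
\varnothing\in\lm_\tau\gamma
\qquad\text{and}\qquad
\bigl(X\in\lm_\tau\gamma\Longrightarrow
X\in\lm_\tau\cO^{\natural}(\gamma)\bigr).
\end{equation}
The \emph{solid hyperconvergences} of \cite{DM} have both (\footnote{The second
is part of their definition. A solid hyperconvergence is also compact, and open
subsets of limits are limits, so every ultrafilter converges to $\varnothing$.
As it is a pseudotopology, so does every filter.}).

There are two basic examples. An openly isotone family is \emph{compact} if,
whenever it contains the union of a directed family of open sets, it contains a
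member of that family. A collection $\alpha$ of compact families is a subbase of
a topology $\alpha(X,\$)$. The convergence
$\alpha(X,\R):=\alpha(X,\$)^{\Uparrow}$ is the topology generated by the sets
$[\cA,U]$ with $\cA\in\alpha$ and $U$ open. The pointwise and compact-open
topologies arise in this way. The collection $\kappa$ of all compact families
gives the \emph{Scott topology} $\kappa(X,\$)$ and the \emph{Isbell topology}
$\kappa(X,\R)$.

The second example is the \emph{natural convergence}:
\begin{align*}
Y\in\lm_{[X,\$]}\gamma&\iff
\text{the open sets $V$ with $\cO(V)\in\gamma$ cover $Y$},\\
f\in\lm_{[X,\R]}\cF&\iff
\text{the open sets $V$ with $[V,U]\in\cF$ cover $f^-(U)$,}\\
&\phantom{{}\iff{}}\text{for every open }U\subseteq\R.
\end{align*}
As $[V,U]\in\cF$ if and only if $\cO(V)\in\cF^-(U)$, we have
$[X,\R]=[X,\$]^{\Uparrow}$. Translations are homeomorphisms of $[X,\R]$, because
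it is a convergence group (e.g., \cite{Binz}). Both examples satisfy
\eqref{eq:H}, since their convergence is tested on openly isotone families.

An openly isotone family $\cA$ is \emph{functionally separated} if for every
$U\in\cA$ some $h\in C(X,[0,1])$ vanishes on a member of $\cA$ and equals $1$
off $U$. A convergence on $C(X,\$)$ is \emph{functionally separated} if each
filter converging to a point $Y$ is finer than a filter that converges to $Y$
and has a base of functionally separated families.

\begin{proposition}\label{prop:sep}
If $X$ is completely regular, then $[X,\$]$ is functionally separated, and so is
$\alpha(X,\$)$ for every collection $\alpha$ of compact families.
\end{proposition}

\begin{proof}
For $g\in C(X,[0,1])$, let
\[
\cA_g:=\bigcup_{t>1/2}\cO(\{g<t\}).
\]
This family is functionally separated. Indeed, if $U\supseteq\{g<t\}$ and
$\frac12<s<t$, take $h:=\varphi\circ g$, where $\varphi:\R\to[0,1]$ is
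continuous, equals $0$ up to $s$, and equals $1$ from $t$ on.

Let $Y\in\lm_{[X,\$]}\gamma$. Since $\cA_g\cap\cA_{g'}=\cA_{\min(g,g')}$, the
families $\cA_g$ that belong to $\gamma$ are a base of a filter
$\beta\leq\gamma$. Given $x\in Y$, choose an open $V\ni x$ with
$\cO(V)\in\gamma$, and $g$ with $g(x)=0$ and $g=1$ off $V$. Then
\[
\cO(V)\subseteq\cA_g\subseteq\cO(\{g<\tfrac12\}),
\]
so $\cO(\{g<\frac12\})\in\beta$. Hence $Y\in\lm_{[X,\$]}\beta$.

The case of $\alpha(X,\$)$ is known \cite[Lemma 2.5]{DMI}. Its neighborhood
filters are based in compact families. Let $\cA$ be compact and $U\in\cA$. The
sets $\{g<\frac12\}$, for $g\in C(X,[0,1])$ equal to $1$ off $U$, form a
directed family with union $U$. So one of them is in $\cA$, and
$h:=\max(2g-1,0)$ is as required.
\end{proof}

\section{Transfer of classes of filters}\label{sec:transfer}

Let $\B$ be a class of filters. A convergence is \emph{$\B$-based at} $y$ if
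each filter converging to $y$ is finer than a filter of $\B$ converging to $y$.
It is \emph{$\B$-based} if this holds at every point. The class $\B$ is
\emph{$\mathbb{F}_0$-composable} if it contains the image
$R\cF:=\{RF:F\in\cF\}$ of each $\cF\in\B$ under each relation $R$. It is
\emph{$\mathbb{F}_1$-steady} if it contains $\cF\vee\cH$ whenever $\cF\in\B$ and
$\cH$ is countably based. In these conditions, and in closure under suprema,
degenerate filters are disregarded.

\begin{lemma}\label{lem:crit}
Let $\tau$ satisfy \eqref{eq:H}. Then $\zero\in\lm_{\tau^{\Uparrow}}\cF$ if and
only if for every $n$ there is a filter $\gamma_n$ with
$X\in\lm_\tau\gamma_n$ and $[\gamma_n,W_n]\leq\cF$.
\end{lemma}

\begin{proof}
If $\cF$ converges to $\zero$, take $\gamma_n:=\cF^-(W_n)$, and note that
$F\subseteq[F^-(W_n),W_n]$ for each $F\in\cF$.

Conversely, let $U\subseteq\R$ be open. If $0\notin U$, then
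$\zero^-(U)=\varnothing$ is a limit of every filter. Otherwise $\zero^-(U)=X$
and $W_n\subseteq U$ for some $n$. Then $f\in[\cA,W_n]$ implies
$f^-(U)\in\cO(\cA)$. So $\cF^-(U)$ is finer than $\cO^{\natural}(\gamma_n)$,
which converges to $X$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\tau$ satisfy \eqref{eq:H}, and let $\B$ be $\mathbb{F}_0$-composable.
\begin{enumerate}
\item If $\tau$ is functionally separated and $\tau^{\Uparrow}$ is $\B$-based at
$\zero$, then $\tau$ is $\B$-based at $X$.
\item If $\tau$ is $\B$-based at $X$, then $\tau^{\Uparrow}$ is $\B$-based at
$\zero$, provided that
\begin{enumerate}
\item $\B$ is closed under countable suprema, or
\item $\B$ is $\mathbb{F}_1$-steady and $\tau$ is a pretopology.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X\in\lm_\tau\gamma$. We may assume that $\gamma$ has a base of
functionally separated families. The filter $[\gamma,\{0\}]$ is finer than every
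$[\gamma,W_n]$, so it converges to $\zero$ by Lemma \ref{lem:crit}. Choose
$\cG\in\B$ converging to $\zero$ with $\cG\leq[\gamma,\{0\}]$, and let
\[
R:=\{(f,U)\in C(X,\R)\times C(X,\$):f^-(W_1)\subseteq U\}.
\]
Then $R\cG=\cO^{\natural}(\cG^-(W_1))$ belongs to $\B$ and converges to $X$.
Each $G\in\cG$ includes $[\cA,\{0\}]$ for some functionally separated
$\cA\in\gamma$. For $U\in\cA$, the separating function $h$ lies in
$[\cA,\{0\}]$ and satisfies $h^-(W_1)\subseteq U$. Thus $\cA\subseteq RG$, and
$R\cG\leq\gamma$.

(2) Let $\cF$ converge to $\zero$, and take $\gamma_n$ as in Lemma
\ref{lem:crit}. Passing to coarser filters, we may assume that
$\gamma_n\in\B$. The filter
\[
\cG:=\bigvee_{n}[\gamma_n,W_n]
\]
is coarser than $\cF$, and it converges to $\zero$ by the same lemma. It remains
to see that $\cG\in\B$.

In case (a) this is clear, as $[\gamma_n,W_n]$ is the image of $\gamma_n$ under
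the relation $\{(A,f):f(A)\subseteq W_n\}$.

In case (b), take every $\gamma_n$ to be the coarsest filter $\gamma$ converging
to $X$. The sets $\cA\times\{k:k\geq n\}$ with $\cA\in\gamma$ and $n\geq 1$
generate a filter of $\B$, because it is the supremum of a countably based
filter and of the preimage of $\gamma$ under the first projection. The relation
$\{((A,k),f):f(A)\subseteq W_k\}$ sends these sets to the sets $[\cA,W_n]$,
which form a base of $\cG$.
\end{proof}

Together with Proposition \ref{prop:sep}, this gives the theorem of Dolecki and
Mynard. In \cite{DM}, part (3) has the additional hypothesis that $X$ is normal
or $\B$ is $\$$-compatible.

\begin{corollary}\label{cor:main}
Let $X$ be completely regular, and let $\B$ be $\mathbb{F}_0$-composable.
\begin{enumerate}
\item Let $\tau$ be a functionally separated solid hyperconvergence. Suppose
that $\B$ is closed under countable suprema, or that $\B$ is
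$\mathbb{F}_1$-steady and $\tau$ is a pretopology. Then $\tau^{\Uparrow}$ is
$\B$-based at $\zero$ if and only if $\tau$ is $\B$-based at $X$.
\item If $\B$ is $\mathbb{F}_1$-steady and $\alpha$ consists of compact
families, then $\alpha(X,\R)$ is $\B$-based at $\zero$ if and only if
$\alpha(X,\$)$ is $\B$-based at $X$.
\item If $\B$ is closed under countable suprema, then $[X,\R]$ is $\B$-based if
and only if $[X,\$]$ is $\B$-based at $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case both parts of Theorem \ref{thm:transfer} apply. In (3),
translations carry the property from $\zero$ to every point, since they preserve
convergence and, by composability, the class $\B$.
\end{proof}

\section{Character and tightness}\label{sec:char}

A set \emph{meshes} with a filter if it meets each of its members. Let $\lambda$
be an infinite cardinal. A filter is \emph{$\lambda$-tight} if each set meshing
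with it has a subset of cardinality at most $\lambda$ that still meshes with it.
The \emph{tightness} $t(\theta,y)$ of a convergence $\theta$ at $y$ is the least
$\lambda$ such that $\theta$ is based at $y$ in $\lambda$-tight filters. The
\emph{character} $\chi(\theta,y)$ is defined likewise, by filters with a base of
cardinality at most $\lambda$. Clearly $t\leq\chi$. For $[X,\R]$, these
cardinals do not depend on the point. The \emph{Lindel\"of number} $L(X)$ is the
least $\lambda$ such that each open cover has a subcover of cardinality at most
$\lambda$.

The next two statements make up \cite[Corollary 9.8]{DM}. The character of
$[X,\R]$ was found by Feldman \cite{Feldman}, and the equalities for $[X,\$]$
are in \cite{Mynard}. The proofs below are independent of Section
\ref{sec:transfer}.

\begin{theorem}\label{thm:L}
If $X$ is completely regular, then
\[
L(X)=\chi([X,\R])=t([X,\R])=\chi([X,\$],X)=t([X,\$],X).
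\]
\end{theorem}

\begin{proof}
Let $\zero\in\lm_{[X,\R]}\cF$. For each $n$, cover $X$ by at most $L(X)$ open
sets $V$ with $[V,W_n]\in\cF$. The chosen sets $[V,W_n]$ generate a filter that
is coarser than $\cF$ and converges to $\zero$. Hence $\chi([X,\R])\leq L(X)$.

Now let $\cP$ consist of the finite unions of members of a given open cover. Let
$E$ be the set of those $f\in C(X,\R)$ that equal $1$ off some $P_f\in\cP$.
Consider the open sets $V$ on which some member of $E$ vanishes. They cover $X$
by complete regularity, and they are closed under finite unions because $E$ is
closed under products. So the corresponding sets $[V,\{0\}]$ form a filter base
that converges to $\zero$, and $E$ meshes with it. Consequently some
$E_0\subseteq E$ with $|E_0|\leq t([X,\R])$ meshes with a filter converging to
$\zero$. For each $x\in X$, that filter contains $[\{x\},W_1]$. Thus $|f(x)|<1$
for some $f\in E_0$, and so $x\in P_f$. Hence $L(X)\leq t([X,\R])$.

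For $[X,\$]$, use $\cO(V)$ in place of $[V,W_n]$ in the first paragraph. In the
second, use the set $\cP$ and the filter base $\{\cO(P):P\in\cP\}$, and note
that every filter converging to $X$ contains each $\cO(\{x\})$.
\end{proof}

The topological modification of $[X,\$]$ is the Scott topology (e.g.,
\cite{DGL}). Its closed sets are the families that are stable under open subsets
and directed unions.

\begin{proposition}\label{prop:Scott}
If $X$ is regular, then $t(\kappa(X,\$),X)=L(X)$.
\end{proposition}

\begin{proof}
With $\cP$ as above, $X$ is in the Scott closure of $\cP$. Any subfamily with
$X$ in its closure covers $X$, because each $\cO(\{x\})$ is open. Thus
$L(X)\leq t(\kappa(X,\$),X)$.

Conversely, let $\lambda:=L(X)$, and let $X$ be in the closure of $\mathcal{S}$.
Let $\mathcal{C}$ be the union of the closures of the subfamilies of
$\mathcal{S}$ of cardinality at most $\lambda$. It is stable under open subsets
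and under directed unions of at most $\lambda$ sets. Put
\[
\mathcal{T}:=\{U\in C(X,\$):V\in\mathcal{C}\text{ for every open $V$ with }
\cl V\subseteq U\}.
\]
Then $\mathcal{T}$ includes $\mathcal{S}$ and is stable under open subsets. Let
$(U_i)$ be a directed family in $\mathcal{T}$, and let $V$ be open with
$\cl V\subseteq\bigcup_iU_i$. The open sets whose closure lies in some $U_i$
belong to $\mathcal{C}$, are closed under finite unions, and cover $\cl V$. So a
directed family of at most $\lambda$ of them covers $\cl V$, whence
$V\in\mathcal{C}$. Therefore $\mathcal{T}$ is Scott closed. It follows that
$X\in\mathcal{T}$, and so $X\in\mathcal{C}$.
\end{proof}

\section{Fan-tightness and Fr\'echet properties}\label{sec:fan}

A filter $\cF$ is \emph{$\lambda$-fan-tight} if, whenever sets $A_\xi$
($\xi<\lambda$) mesh with $\cF$, there are $B_\xi\subseteq A_\xi$ with
$|B_\xi|<\lambda$ whose union meshes with $\cF$. It is \emph{strongly
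$\lambda$-fan-tight} if the $B_\xi$ can be taken to be singletons.

A sequence of points or of sets \emph{tends to} $\cF$ if it is eventually inside
each member of $\cF$. The filter $\cF$ is \emph{Fr\'echet} if each set meshing
with it contains a sequence tending to it. It is \emph{strongly Fr\'echet} if,
for each decreasing sequence of sets $A_n$ meshing with it, some sequence of
points $a_n\in A_n$ tends to it. A \emph{$\pi$-net} for $\cF$ is a family of
finite sets such that each member of $\cF$ includes one of them. The filter is
\emph{Fr\'echet for finite sets} if each $\pi$-net contains a sequence tending
to it.

The following facts are known in substance (see \cite{JM}, \cite{RS} and
\cite[Lemma 11.4]{DM}). We include the standard arguments for completeness.

\begin{lemma}\label{lem:classes}
The filters with a base of cardinality at most $\lambda$, the $\lambda$-tight
filters, and the filters of each of the five kinds just defined form
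$\mathbb{F}_0$-composable classes. Apart from the class of Fr\'echet filters,
these classes are $\mathbb{F}_1$-steady.
\end{lemma}

\begin{proof}
The claims about bases are obvious. A set $A$ meshes with $R\cF$ if and only if
$R^{-1}A$ meshes with $\cF$. Make the required selections in the sets $R^{-1}A$,
and replace each selected point by a point of $A$ related to it. This proves
composability, except for the Fr\'echet property for finite sets. For that
property, let $\cP$ be a $\pi$-net for $R\cF$. The finite sets $Q$ such that
$RQ$ includes a member of $\cP$ form a $\pi$-net for $\cF$. A sequence of them
tending to $\cF$ yields a sequence in $\cP$ tending to $R\cF$.

For steadiness, let $(H_n)$ be a decreasing base of $\cH$. If $A$ meshes with
$\cF\vee\cH$, then each $A\cap H_n$ meshes with $\cF$. For tightness, select in
each $A\cap H_n$ and take the union. For the fan properties, partition $\lambda$
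into countably many sets $I_n$ of cardinality $\lambda$, and select in
$(A_\xi\cap H_n)_{\xi\in I_n}$ for each $n$. For the strong Fr\'echet property,
select in $(A_n\cap H_n)_n$.

Finally, let $\cF$ be Fr\'echet for finite sets, and let $\cP$ be a $\pi$-net
for $\cF\vee\cH$. Each $\cP_n:=\{P\in\cP:P\subseteq H_n\}$ is a $\pi$-net for
$\cF$. If $\bigcap\cF\in\cF$, choose $P_n\in\cP_n$ inside $\bigcap\cF$.
Otherwise the singletons outside $\bigcap\cF$ form a $\pi$-net, so some sequence
of points $x_n\notin\bigcap\cF$ tends to $\cF$. The sets $P\cup\{x_n\}$ with
$n\geq1$ and $P\in\cP_n$ then form a $\pi$-net for $\cF$. Take a sequence
$P_j\cup\{x_{n_j}\}$ of them tending to $\cF$, where $P_j\in\cP_{n_j}$. As each
$x_n$ is missed by a member of $\cF$, we have $n_j\to\infty$. In both cases
$(P_j)$ tends to $\cF\vee\cH$.
\end{proof}

Lemma \ref{lem:classes} and Corollary \ref{cor:main}(2) give the following.

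\begin{corollary}\label{cor:props}
Let $X$ be completely regular, and let $\alpha$ consist of compact families.
Then $\alpha(X,\R)$ at $\zero$ and $\alpha(X,\$)$ at $X$ have the same
character, tightness, fan-tightness and strong fan-tightness. If one of them is
strongly Fr\'echet, or Fr\'echet for finite sets, then so is the other.
\end{corollary}

In particular, by Proposition \ref{prop:Scott}, the Isbell topology has
tightness $L(X)$ at $\zero$. If $\alpha$ is closed under finite intersections,
then a family of open sets meshes with the neighborhood filter of $X$ exactly
when it meets each nonempty member of $\alpha$, that is, when it is an
\emph{$\alpha$-cover}. So tightness, fan-tightness and strong fan-tightness at
$X$ are the Lindel\"of, Hurewicz and Rothberger numbers for $\alpha$-covers.

\begin{corollary}[{\cite[Theorems 11.2 and 11.5]{DM}}]
Let $X$ be completely regular, and let $\alpha=\{\cO(D):D\in\mathcal{D}\}$ for a
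family $\mathcal{D}$ of compact sets. Wherever $\alpha(X,\$)$ is Fr\'echet, it
is Fr\'echet for finite sets. Moreover, these two properties of $\alpha(X,\$)$
at $X$ are equivalent to each of the same two properties of $\alpha(X,\R)$ at
$\zero$.
\end{corollary}

\begin{proof}
For the first claim we repeat the argument of \cite{DM}. Neighborhood filters
are based in families of the form $\cO(K)$, and a finite family of open sets is
included in $\cO(K)$ exactly when its intersection belongs to $\cO(K)$. So it
suffices to apply the Fr\'echet property to the intersections of the members of
a $\pi$-net.

The property for finite sets passes from $X$ to $\zero$ by Corollary
\ref{cor:props}, and it implies the Fr\'echet property. The latter passes from
$\zero$ back to $X$ by Theorem \ref{thm:transfer}(1).
\end{proof}

\section{Appendix: suprema of increasing sequences}

Nothing above depends on this section. Its purpose is to show that closure under
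suprema of increasing sequences does not suffice in Corollary \ref{cor:main}.
Following \cite{DM}, call $\B$ \emph{$\$$-compatible} if, together with a filter
$\gamma$ on $C(X,\$)$, it contains the filter
$\{\cO(\bigcap\cA):\cA\in\gamma\}$.

\begin{proposition}
There are a Tychonoff space $X$ and an $\mathbb{F}_0$-composable,
$\$$-compatible class $\B$, closed under suprema of increasing sequences, such
that $[X,\$]$ is $\B$-based at $X$ but $[X,\R]$ is not $\B$-based at $\zero$.
\end{proposition}

\begin{proof}
\emph{The class.} Assign distinct cardinals
$\lambda_J\in\{\aleph_1,\aleph_2,\dots\}$ to the nonempty finite intervals $J$
of positive integers. For a filter $\cF$, let $E(\cF)$ be the set of those $J$
for which there is a family $(F_\xi)_{\xi<\lambda_J}$ in $\cF$ such that no
$\lambda_J$ of its terms have their intersection in $\cF$. Let $\cF\in\B$ if any
two intervals in $E(\cF)$ meet.

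If an inclusion-preserving map sends $\cF$ onto a base of $\cG$, then
$E(\cG)\subseteq E(\cF)$. So $\B$ is $\mathbb{F}_0$-composable and
$\$$-compatible. Let $\cF$ be the union of an increasing sequence $(\cF_k)$, and
let $J\in E(\cF)$. Then $\lambda_J$ terms of a witnessing family lie in a single
$\cF_k$, so $J\in E(\cF_k)$ for all large $k$. Thus $\B$ is closed under suprema
of increasing sequences.

\emph{The space.} Let $S$ be the disjoint union of copies $S_J$ of the ordinals
$\lambda_J$, with the discrete topology, and let $K$ be its \v{C}ech--Stone
compactification. Let $\mathcal{I}_k$ consist of the sets $A\subseteq S$ such
that $A\cap S_J$ is bounded if $k\in J$, and empty if $k>\max J$. These
$\sigma$-ideals decrease with $k$. Put
$Y_k:=\bigcup_{A\in\mathcal{I}_k}\cl_KA$, and
\[
X:=(K\times\omega)\cup\Bigl(\bigcap_kY_k\times\{\omega\}\Bigr)
\subseteq K\times(\omega+1).
\]
For $A\subseteq S$ and $j<\omega$, consider the compact open set
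\[
Q(A,j):=(K\times[0,j])\cup(\cl_KA\times(\omega+1)),
\]
and let $P(A,j):=X\cap Q(A,j)$. Let $\gamma_k$ be the filter based in the
families $\cO(P(A,j))$ with $A\in\mathcal{I}_k$ and $j<\omega$. The filters
$\gamma_k$ decrease with $k$, and each converges to $X$.

\emph{Each $\gamma_k$ is in $\B$.} Let $k\notin J$, and take $\lambda_J$ pairs
$(A_\xi,j_\xi)\in\mathcal{I}_k\times\omega$. Only finitely many $J'\ni k$ have
$\lambda_{J'}<\lambda_J$. So we can keep $\lambda_J$ pairs on which $j_\xi$ is
constant, as is $\sup(A_\xi\cap S_{J'})$ for each of these $J'$. All other
$J'\ni k$ have $\lambda_{J'}>\lambda_J$, so the union of the retained $A_\xi$ is
in $\mathcal{I}_k$. Hence $J\notin E(\gamma_k)$. Thus every interval in
$E(\gamma_k)$ contains $k$.

\emph{Each filter $\gamma$ converging to $X$ is finer than some $\gamma_k$.} The
open sets $G\subseteq K\times(\omega+1)$ with $\cO(G\cap X)\in\gamma$ form a
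directed family, whose union $\Omega$ includes $X$. Suppose that for each $k$
there are $A_k\in\mathcal{I}_k$ and $u_k\in\cl_KA_k$ with
$(u_k,\omega)\notin\Omega$. A cluster point $u$ of $(u_k)$ then satisfies
$(u,\omega)\notin\Omega$. But $u\in\cl_K\bigcup_{k\geq m}A_k\subseteq Y_m$ for
every $m$, so $(u,\omega)\in X$, a contradiction. Hence, for some $k$, the set
$\Omega$ includes all $Q(A,j)$ with $A\in\mathcal{I}_k$. By compactness of these
sets, $\gamma_k\leq\gamma$. This shows that $[X,\$]$ is $\B$-based at $X$.

\emph{The function space.} By Lemma \ref{lem:crit}, the filter
$\cF:=\bigvee_i[\gamma_i,W_i]$ converges to $\zero$. Let $\cG\leq\cF$ converge
to $\zero$. Fix $n$, and put $\delta:=\cO^{\natural}(\cG^-(W_n))$. Since
$\delta$ converges to $X$, we have $\gamma_m\leq\delta$ for some $m\geq n$.

We also have $\delta\leq\gamma_n$. Indeed, each $G\in\cG$ includes a set
$\bigcap_{i\leq l}[P_i,W_i]$, where $l\geq n$ and $P_i=P(A_i,j_i)$ with
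$A_i\in\mathcal{I}_i$. Put $P:=\bigcup_{n\leq i\leq l}P_i$, so that
$\cO(P)\in\gamma_n$. The function $f$ equal to $0$ on $P$ and to $\frac1n$
elsewhere belongs to $G$, and $f^-(W_n)=P$. So $\cO(P)\subseteq\cO(G^-(W_n))$.

Let $J:=[n,m]$, and let $B_\xi$ ($\xi<\lambda_J$) be the proper initial segments
of $S_J$. The families $\cO(P(B_\xi,0))$ belong to $\gamma_m$, hence to
$\delta$. If $\lambda_J$ of them had their intersection in $\delta\leq\gamma_n$,
then some $P(A,j)$ with $A\in\mathcal{I}_n$ would include $\lambda_J$ of the
sets $P(B_\xi,0)$. Looking at the points with second coordinate $j+1$, we would
get $S_J\subseteq A$, which is impossible as $n\in J$. Therefore
$J\in E(\delta)\subseteq E(\cG)$. Since $n$ was arbitrary, $E(\cG)$ contains two
disjoint intervals, and $\cG\notin\B$.
\end{proof}

The convergence $[X,\$]$ is solid \cite[Proposition 4.4]{DM}, and it is
functionally separated by Proposition \ref{prop:sep}. So the example concerns
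both of the parts of \cite[Corollary 8.9]{DM} in which countably upper closed
classes occur.

\end{document}
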